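\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\X}{\mathbb X}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\fK}{\mathfrak K}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
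\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{The error term in the distribution of torsion subschemes of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be any principally quasipolarized Barsotti--Tate group of level $n$ over $\F_q$. We show that the number of $g$-dimensional principally polarized abelian varieties $X/\F_q$ with $X[p^n]\cong\xi$ is $q^{g(g+1)/2}/\#\Aut(\xi)(\F_q)$, with relative error $O(q^{-\delta(\xi)/2})$, uniformly in $\xi$. The integer $\delta(\xi)$ is at least the $p$-rank, and is positive unless all lifts of $\xi$ are supersingular. It follows that the distribution of $X[p^n]$ is within $O(q^{-g/2})$, in total variation, of the model of Cais, Ellenberg and Zureick-Brown. If level structures are allowed, the exponent $g/2$ is optimal for every $g$ and $p$.
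\end{abstract}

\maketitle

\section{Introduction}

Choose at random a principally polarized abelian variety $X$ of dimension $g$ over a finite field $\F_q$ of characteristic $p$. The Cohen--Lenstra philosophy suggests that a polarized group scheme should turn up as a torsion subscheme of $X$ with frequency inversely proportional to its number of automorphisms. This invites a quantitative question:
\begin{quotation}
For fixed $g$ and large $q$, how accurate is that prediction?
\end{quotation}

For torsion prime to $p$, the Chebotarev theorem gives an error $O(q^{-1/2})$. For $p$-power torsion, the prediction was made precise by Cais, Ellenberg and Zureick-Brown \cite{CEZ}, by means of a random Dieudonn\'e module. Achter \cite{Ach} then studied the locus $\cA_{g,\xi}$ on which $X[p^n]$ is geometrically isomorphic to a given principally quasipolarized $\BT_n$, called $\xi$. The rational forms $\xi^\alpha$ of $\xi$ are indexed by the conjugacy classes of a finite group $A(\xi)$. His main theorem \cite[Thm.~4.5]{Ach} assumes that $\xi$ has a generic Newton polygon which is not supersingular. It gives frequencies for the $\xi^\alpha$ on an open subset of $\cA_{g,\xi}$, in terms of a subgroup $A_*(\xi)\subseteq A(\xi)$, with error $O(q^{-1/2})$.

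We will see that the prediction is usually far more accurate than this. Let $\cA_g$ be the moduli space with a level-$N$ structure, and put $d=g(g+1)/2$. For a Newton polygon $\nu$ with slopes $s_1\ge\dots\ge s_{2g}$, set
\[
\delta(\nu)=\sum_{i=1}^{2g}\left|s_i-\tfrac12\right|.
\]
This integer is $0$ for the supersingular polygon and $g$ for the ordinary one. In Section \ref{seclifts} we extend it to an invariant $\delta(\xi)$, which equals $\delta(\nu)$ whenever $\xi$ determines $\nu$. It is at least the $p$-rank of $\xi$, and it is positive as soon as $\cA_{g,\xi}$ has one point that is not supersingular. Our main result (Theorem \ref{thmain}) is that, for every $q$ and every $\xi/\F_q$,
\begin{equation}\label{eqintro1}
\#\{X\in\cA_g(\F_q):X[p^n]\cong\xi\}
=\frac{q^d}{\#\Aut(\xi)(\F_q)}\Bigl(1+O_{g,n,p,N}\bigl(q^{-\delta(\xi)/2}\bigr)\Bigr).
\end{equation}
In the language of \cite{Ach}, this gives (Corollary \ref{corforms})
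\begin{equation}\label{eqintro2}
\frac{\#\{X\in\cA_{g,\xi}(\F_q):X[p^n]\cong\xi^\alpha\}}{\#\cA_{g,\xi}(\F_q)}
=\frac1{\#Z_{A(\xi)}(\alpha)}+O_{g,n,p,N}\bigl(q^{-\delta(\xi)/2}\bigr)
\end{equation}
on the whole stratum, for all $\alpha\in A(\xi)$, and with no hypothesis on a generic Newton polygon. It is the full group $A(\xi)$ that must appear; see Section \ref{secthreefolds}.

Summing over $\xi$, we find that the law of $X[p^n]$ is within $O(q^{-g/2})$ of the model of \cite{CEZ} in total variation (Theorem \ref{thtv}). This exponent is optimal: for every $g$ and $p$, and suitable $N$ and $n$, an error of size $q^{-g/2}$ occurs on the ordinary locus (Theorem \ref{thsharp}). We do not prove optimality of $\delta(\xi)$ on the intermediate strata.

Monodromy alone cannot give a saving beyond $q^{-1/2}$, so we use the trace formula. The closest earlier work is that of Kret and Shin \cite{KS}. Starting from Shin's version \cite{Shin09,Shin10} of Kottwitz's point count \cite{Kot92}, they combine Arthur's Lefschetz formula with decay of matrix coefficients to isolate the leading term in the cohomology of an Igusa variety. This yields irreducibility theorems, for which see also \cite{CO,vHX}. We follow their strategy, and bound all the remaining terms with the explicit exponent $\delta(\nu)/2$. For this we use the bound of Howe and Oh \cite{Oh}, much as in Hecke equidistribution \cite{COU}, and the $L^1$ estimate of Finis and Lapid \cite{FL11,FL16}. Shin's formula sees a polarization only up to scalars, which is not enough for \eqref{eqintro1}, so we carry out the count afresh. Kottwitz's formula is also used by Ma and Yap \cite{MY}, who study the trace of Frobenius over prime fields.

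Section \ref{secforms} expresses the main term of \eqref{eqintro1} as a $p$-adic volume and defines $\delta(\xi)$. Section \ref{secleaf} contains the estimate for a single central leaf. In Section \ref{secdist} we make that estimate uniform by bounding Betti numbers, an idea taken from \cite{Ach}, and then integrate it over the lifts of $\xi$. Section \ref{secexamples} treats optimality and some examples.

\section{Forms and lifts of a \texorpdfstring{$\BT_n$}{BTn}}\label{secforms}

\subsection{Notation}

Let $\F$ be an algebraic closure of $\F_p$, and write pqp for ``principally quasipolarized.'' Polarizations are suppressed from the notation, and isomorphisms preserve them exactly. By a pqp $\BT_n$ we mean a polarized group scheme which is geometrically the $p^n$-torsion of a pqp $p$-divisible group of height $2g$. (For $p>2$ this liftability is automatic \cite{Wed}.) Let $\Xi_{g,n}(k)$ be the set of their isomorphism classes over $k$. We give $\Aut(\xi)$ its reduced structure, and write $A(\xi)$ for its \'etale group of components.

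Fix $N\ge3$ prime to $p$. Let $\eta/\F_q$ be a form of $(\Z/N)^g\times\mu_N^g$ with its symplectic pairing; the untwisted form will be called standard. Let $\cA_g/\F_q$ be the moduli space of principally polarized abelian varieties $X$ with an isomorphism $\eta\cong X[N]$, and let $\cX$ be its universal family. For $\xi\in\Xi_{g,n}(\F_q)$, put
\[
\cN(\xi)=\#\{X\in\cA_g(\F_q):X[p^n]\cong\xi\},
\qquad
\mass(\xi)=\frac{q^d}{\#\Aut(\xi)(\F_q)}.
\]

Let $G=\GSp_{2g}$ and $G_1=\Sp_{2g}$, with roots $\pm e_i\pm e_k$ and $\pm2e_i$. We regard a Newton polygon $\nu$ as the coweight with $\ang{e_i,\nu}=\nu_i=s_i-\frac12$. Then $\delta(\nu)=2\sum_{i\le g}\nu_i$, and we set
\[
d(\nu)=\frac12\sum_{\alpha}|\ang{\alpha,\nu}|,
\]
the sum being over all roots of $G$. We use three known facts.
\begin{enumerate}
\item[(F1)] There is an integer $m_0=m_0(g,p)$ such that a pqp $p$-divisible group of height $2g$ over $\F$ is determined by its $p^{m_0}$-torsion \cite{Oort04,GV}.
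\item[(F2)] The stratum $\cA_{g,\xi}$ is nonempty, locally closed, and of pure dimension $d-\dim\Aut(\xi)$ \cite{Wed,Vas}; see \cite[Lemma 3.1]{Ach}. If $n\ge m_0$ it is a central leaf, of dimension $d(\nu)$ \cite{Oort09}.
\item[(F3)] The central leaf of a non-supersingular pqp $p$-divisible group $\X$ is geometrically irreducible, and its geometric monodromy group is all of $\Aut(\X_\F)$ \cite[Thms.~4.1 and 5.6]{CO}.
\end{enumerate}

\subsection{Automorphism groups and masses}

For $k=\F_q$ or $\F$, let $W=W(k)$, with Frobenius $\sigma$. Put
\[
\cK=G_1(W),\qquad \mu=\mathrm{diag}(1_g,\,p1_g),\qquad \cD(k)=\cK\mu\cK.
\]
An element $x\in\cD(k)$ defines a pqp Dieudonn\'e module $(W^{2g},F=x\sigma)$. Let $\xi_n(x)$ be the corresponding $\BT_n$. Since $V$ is adjoint to $F$, it depends only on $x\bmod p^n$.

Let $\cK_n$ and $\cD_n$ be the reductions of $\cK$ and $\cD$ modulo $p^n$, viewed as varieties over $\F_p$. The connected group $\cK_n$ acts on $\cD_n$ by $\sigma$-conjugation. Its orbits are the isomorphism classes, and its stabilizers are the automorphism groups.

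A block computation shows that the elements of $\cD$ congruent to $u\mu u'$ modulo $p^n$, for $u,u'\in\cK$, form the set $u\cK'_n\mu u'$, where
\[
\cK'_n=\left\{\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\cK:\ A\equiv D\equiv1,\ C\equiv0\pmod{p^n},\quad B\equiv0\pmod{p^{n-1}}\right\}.
\]
So the fibers of $\cD_m\to\cD_n$ are copies of $\cK'_n/\cK'_m$. They are irreducible of dimension $e=(m-n)\dim G_1$, and those over $\F_q$-points have $q^e$ rational points. By Lang's theorem, every $\xi\in\Xi_{g,n}(\F_q)$ is $\xi_n(x)$ for some $x\in\cD(\F_q)$.

Give $\cD(\F_q)$ the bi-invariant measure with $\vol(\cK\mu)=1$. Its total volume is the number $\prod_{i=1}^g(q^i+1)$ of Lagrangian subspaces of $\F_q^{2g}$. The associated probability measure is the model of \cite[\S3]{CEZ}.

\begin{lemma}\label{lemmass}
Let $\xi\in\Xi_{g,n}(\F_q)$.
\begin{enumerate}
\item[(a)] $\mass(\xi)=\vol\{x\in\cD(\F_q):\xi_n(x)\cong\xi\}$.
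\item[(b)] The group $\Aut(\xi)^0$ is unipotent, and $\mass(\xi)=q^{\dim\cA_{g,\xi}}/\#A(\xi)(\F_q)$.
\item[(c)] The masses of the $\F_q$-forms of $\xi$ add up to $q^{\dim\cA_{g,\xi}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit of $\xi$ in $\cD_n(\F_q)$ has $\#\cK_n(\F_q)/\#\Aut(\xi)(\F_q)$ elements. The fiber over each has volume $\vol(\cK'_n)=q^d/\#\cK_n(\F_q)$. This proves (a).

For (b), a torus in $\Aut(\xi)$ decomposes the mod $p$ Dieudonn\'e module into weight spaces $M_w$, with $FM_w\subseteq M_{pw}$ and $VM_{pw}\subseteq M_w$. Suppose $w\ne0$ is a weight of maximal length. Then $M_w\subseteq\ker F=\operatorname{im}V$, so $M_w=VM_{pw}=0$, which is absurd. The torus therefore lies in the unipotent group $\ker(\cK_n\to\cK_1)$, and is trivial. The formula now follows from Lang's theorem and (F2).

Again by Lang's theorem, the forms of $\xi$ correspond to the Frobenius-twisted conjugacy classes of $A(\xi)(\F)$. The stabilizer of the class of a form $\xi'$ is $A(\xi')(\F_q)$. So (c) is the class equation.
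\end{proof}

\subsection{Lifts}\label{seclifts}

\begin{lemma}\label{lemsurj}
Let $\X/\F$ be a pqp $p$-divisible group and let $m\ge m_0$. Then $\Aut(\X)\to A(\X[p^m])$ is surjective.
\end{lemma}

\begin{proof}
Represent $\X$ by $x\in\cD(\F)$. For $m'\ge m$, let $S\subseteq\cK_{m'}$ be the preimage of $\Aut(\X[p^m])$. Its component group is $A(\X[p^m])$. By (F1), $S$ acts transitively on the fiber of $\cD_{m'}\to\cD_m$ through $x$. This fiber is irreducible, so $S^0$ is transitive too. Hence the stabilizer $\Aut(\X[p^{m'}])$ meets every component of $S$. To pass to the limit in $m'$, note that an inverse system of algebraic groups satisfies the Mittag-Leffler condition.
\end{proof}

Let $\xi=\xi_n(x)$, and let $m=\max(n,m_0)$. The fiber of $\cD_m\to\cD_n$ over $x$ parametrizes the lifts of $\xi$. Each of its points has a well-defined Newton polygon, and by Grothendieck's specialization theorem the Newton strata of $\cD_m$ are constructible. Let $\codim_\xi(\nu)$ be the codimension in this fiber of the locus with polygon $\nu$, or $\infty$ if that locus is empty. It depends only on the geometric class of $\xi$. Define
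\[
\delta(\xi)=\min_\nu\bigl(\delta(\nu)+2\codim_\xi(\nu)\bigr).
\]
For $y\in\cD(k)$, write $\nu(y)$ for its Newton polygon.

\begin{lemma}\label{lemdelta}
Let $\xi\in\Xi_{g,n}(\F_q)$.
\begin{enumerate}
\item[(a)] The integer $\delta(\xi)$ is at least the $p$-rank of $\xi$. If all lifts of $\xi$ have polygon $\nu$, then $\delta(\xi)=\delta(\nu)$.
\item[(b)] We have $\delta(\xi)\ge1$ if and only if $\cA_{g,\xi}$ is not contained in the supersingular locus.
\item[(c)] With an implied constant depending only on $g$, $n$ and $p$,
\[
\int_{\{y\in\cD(\F_q)\,:\,\xi_n(y)\cong\xi\}}q^{-\delta(\nu(y))/2}\,dy\ll\mass(\xi)\,q^{-\delta(\xi)/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\delta(\nu)$ is twice the dimension minus the height of the part of slope $>\frac12$. It is thus an integer, at least the $p$-rank, and it vanishes only for the supersingular polygon. This gives (a).

The supersingular lifts form a closed subset of an irreducible variety. So $\delta(\xi)=0$ exactly when all lifts are supersingular. Every lift occurs on $\cA_g$ by (F2), whence (b).

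The fibers of a fixed constructible family have $O(q^{\dim})$ rational points, uniformly. Therefore, in each fiber over $\cD_n(\F_q)$, the proportion of points with polygon $\nu$ is $O(q^{-\codim_\xi(\nu)})$. Sum over $\nu$ and apply Lemma \ref{lemmass}(a) to get (c).
\end{proof}

\section{Counting points on a central leaf}\label{secleaf}

In this section we fix a field $\F_{q_0}$, a level type $\eta/\F_{q_0}$, and a pqp $p$-divisible group $\X/\F_{q_0}$ whose Newton polygon $\nu$ is not supersingular. Let $\varpi$ be the Frobenius endomorphism of $\X$. Let $U\subseteq\Aut(\X_\F)$ be an open subgroup normalized by $\varpi$.

For $q=q_0^k$, let $Y(q)$ be the number of pairs $(X,\iota U)$, where $X\in\cA_g(\F_q)$ has Frobenius $\pi_X$, and $\iota:\X_\F\to X[p^\infty]_\F$ is an isomorphism with $\iota^{-1}\pi_X\iota\in\varpi^kU$.

\begin{proposition}\label{propleaf}
We have
\[
Y(q)=q^{d(\nu)}+O\bigl(k^g\,q^{d(\nu)-\delta(\nu)/2}\bigr),
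\]
where the implied constant may depend on $\X$, $U$ and $\eta$.
\end{proposition}

The pairs in question are the $\F_q$-points of a finite \'etale cover of the central leaf. This cover is geometrically irreducible by (F3), so $Y(q)\sim q^{d(\nu)}$. For $g=1$ the proposition is Weil's bound. We therefore assume $g\ge2$. It is enough to prove the estimate with main term $c\,q^{d(\nu)}$, for an unspecified constant $c$, as $k\to\infty$ in each residue class modulo some $r$. Below, $c$ denotes various constants that do not vary within the residue class.

\subsection{Isogeny classes}

Write $\mult$ for the multiplier of a similitude. Let $J/\Q_p$ be the group of self-quasi-isogenies of $\X_\F$ that preserve the polarization up to a scalar, and let $J_1=\ker(\mult)$. The group $J$ is an inner form of the centralizer $M$ of $\nu$ in $G$. The group $J_1$ is a product of general linear groups over division algebras and a simply connected group, so $H^1(\Q_p,J_1)=1$.

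Choose $\tau\in G(\hat\Z^p)$ of multiplier $q_0$ which lifts the Frobenius of $\eta$, and let $K(N)\subset G(\hat\Z^p)$ be the principal congruence subgroup. For sufficiently divisible $r$, the number $Q=q_0^r$ is the square of an integer $Q_1\equiv1\pmod N$, and
\[
\tau^r\in K(N),\qquad\varpi^r\in Q_1zU.
\]
Here $z\in J_1(\Q_p)$ is the central element that acts on the part of slope $s$ by $Q^{s-1/2}$. We also view $z$ as a central element of $M$.

Fix $k_1\ge1$, put $q_1=q_0^{k_1}$, and let $k=k_1+rj$, so that $q=q_1Q^j$. The normalized Frobenius $\pi_X/Q_1^j$ then has the fixed multiplier $q_1$. Let $f^p$ be the characteristic function of $\tau^{k_1}K(N)$. Let $\phi\in C_c^\infty(J(\Q_p))$ agree on the coset $\{\mult=q_1\}$ with the characteristic function of $\varpi^{k_1}U$. Put $\phi_j(x)=\phi(z^{-j}x)$.

For a polarized abelian variety $X/\F_q$ with polygon $\nu$, let $I^+/\Q$ be the group of similitudes in $\End^0(X)$, and let $I=\ker(\mult)\subset I^+$. The normalized Frobenius gives semisimple elements $\gamma\in G(\A_f^p)$ and $\pi\in J(\Q_p)$. By Tate's theorems, their centralizers in $G_1$ and $J_1$ are the localizations of $I$. The group $I(\R)$ is compact. Put $\fK=Z(\hat I)^{\Gal(\bar\Q/\Q)}$. This finite group is dual to the obstruction group in Kottwitz's exact sequence \cite[Prop.~2.6]{Kot86}.

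We write $C_\gamma$ for the geometric conjugacy class of $\gamma$, which is the same for $G$ as for $G_1$. The $G_1(\Q_\ell)$-orbits on $C_\gamma(\Q_\ell)$ are indexed by $H^1(\Q_\ell,I)$. For $\kappa\in\fK$, let
\[
O^\kappa_\gamma(f^p)=\int_{C_\gamma(\A_f^p)}\kappa(\mathrm{inv}(\gamma,x))\,e(I_x)\,f^p(x)\,dx,
\]
where $e(I_x)$ is the Kottwitz sign of the centralizer of $x$. Define $O^\kappa_\pi(\phi_j)$ in the same way. For $\kappa=1$ these are the stable orbital integrals $SO$. Throughout, centralizers carry Tamagawa measures, written as products of local measures that are compatible under inner twisting. Passing from $I$ and $G_1$ to $I^+$ and $G$ changes our formulas only by constant factors.

\begin{lemma}\label{lemcount}
We have
\begin{equation}\label{eqcount}
Y(q)=c\sum_X\frac{e(I_\R)}{\vol I(\R)}\sum_{\kappa\in\fK}O^\kappa_\gamma(f^p)\,O^\kappa_\pi(\phi_j).
\end{equation}
Here $X$ runs over the unpolarized $\F_q$-isogeny classes with polygon $\nu$, each equipped with an arbitrary polarization.
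\end{lemma}

\begin{proof}
This is Kottwitz's argument \cite[\S\S16--17]{Kot92}, for exact polarizations. Consider first the pairs counted by $Y(q)$ that are related to $X$ by a quasi-isogeny preserving the polarization. Such a pair is given by cosets
\[
y\in G_1(\A_f^p)/(K(N)\cap G_1),\qquad y_p\in J_1(\Q_p)/U,
\]
with $f^p(y^{-1}\gamma y)=\phi_j(y_p^{-1}\pi y_p)=1$, taken modulo the free action of $I(\Q)$. Their number is
\[
c\,\vol\bigl(I(\Q)\backslash I(\A_f)\bigr)\,O_\gamma(f^p)\,O_\pi(\phi_j).
\]

The polarized isogeny classes inside the unpolarized class of $X$ are indexed by the kernel of $H^1(\Q,I)\to H^1(\R,I)$. The group $I$ is a product of restrictions of scalars of unitary groups and of simply connected groups. So it satisfies the Hasse principle, and all its inner forms have Tamagawa number $\#\fK$ \cite{Kot88}. By Kottwitz's exact sequence, the kernel above is identified with the set of elements of $\bigoplus_{v<\infty}H^1(\Q_v,I)$ on which every $\kappa\in\fK$ is trivial. Detect this condition by averaging over $\kappa$. Finally, insert the Kottwitz signs, whose product over all places is $1$ for a global group.
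\end{proof}

\subsection{Results from harmonic analysis}

Let $H/\Q$ be connected reductive, with maximal split central torus $A_H$. Call $\gamma\in H(\R)$ \emph{$\R$-elliptic} if it lies in a maximal torus $T$ of $H_\R$ that is anisotropic modulo $A_H$. We only consider elements whose centralizer $H_\gamma$ is connected. Let $\bar H_\gamma$ be the real inner form of $H_\gamma$ that is compact modulo $A_H$, and put
\[
v(\gamma)=\vol\bigl(\bar H_\gamma(\R)/A_H(\R)^0\bigr).
\]
Tamagawa numbers of reductive groups of bounded dimension take finitely many values, so they will be absorbed into implied constants. We need four theorems.

\smallskip
\noindent(T) \emph{Transfer} (\cite{Wal,Ngo}; for singular elements, \cite[\S2.4]{LS} and \cite[\S5]{Kot86}).
Let $G'/\Q_v$ have simply connected derived group, let $H'$ be an endoscopic group, and let $f\in C_c^\infty(G'(\Q_v))$. There is $h\in C_c^\infty(H'(\Q_v))$ such that
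\[
SO_{\gamma_H}(h)=\Delta(\gamma_H,\gamma)\,O^\kappa_\gamma(f)
\]
for all $(G',H')$-regular semisimple $\gamma_H$. The right side is zero if $\gamma_H$ has no image $\gamma$. We may normalize so that $|\Delta|=|D^{G'/H'}|_v^{1/2}$, where $D^{G'/H'}=\prod(1-\alpha(\gamma))$, the product being over the roots of $G'$ that are not roots of $H'$. By the fundamental lemma, the same holds over $\A_f^p$.

\smallskip
\noindent(A) \emph{Arthur's formula} \cite[Thms.~5.1 and 6.1]{Art}.
If $H$ has $\R$-elliptic elements, there is an Euler--Poincar\'e function $f_\infty\in C_c^\infty(H(\R)/A_H(\R)^0)$. Its semisimple orbital integrals vanish unless $\gamma$ is $\R$-elliptic, in which case
\begin{equation}\label{eqEP}
e(H_\gamma)\,O_\gamma(f_\infty)=e(\bar H_\gamma)\,v(\gamma)^{-1}\,\#\ker\bigl(H^1(\R,T)\to H^1(\R,H_\gamma)\bigr).
\end{equation}
For $H=G$ and $f\in C_c^\infty(G(\A_f))$, the elliptic part of the trace formula satisfies
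\begin{equation}\label{eqArthur}
T_{\rm ell}(f_\infty f)=\sum_\Pi m(\Pi)\tr\Pi(f_\infty f)+\sum_{L\ne G}\sum_\gamma a_L(\gamma)\,v(\gamma)^{-1}O_\gamma(f_L).
\end{equation}
Here $\Pi$ runs over the discrete spectrum of $G(\Q)A_G(\R)^0\backslash G(\A)$. For $f$ of fixed level, only a fixed finite set of $\Pi$ contributes. Further, $L$ runs over the proper standard Levi subgroups, $f_L$ is the normalized constant term, and $\gamma$ runs over the $\R$-elliptic classes of $L(\Q)$.

The coefficients $a_L(\gamma)$ are bounded. Indeed, up to bounded factors $a_L$ is Arthur's normalized stable discrete series character $\Phi_L$. On each of finitely many regions, $\Phi_L$ is a linear combination of finite-dimensional characters of $L(\R)$ \cite[\S4]{GKM}. Discrete series are tempered, so the central characters that occur are bounded on that region. On $\R$-elliptic elements, this bounds the characters themselves.

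\smallskip
\noindent(FL) \emph{The estimate of Finis and Lapid} \cite{FL11,FL16}.
Let $K\subset H(\A_f)$ be compact and open. There are finitely many invariant differential operators $\partial_i$ such that, for all right $K$-invariant $F\in C_c^\infty(H(\A)^1)$,
\[
\sum_{\gamma\text{ elliptic}}\vol\bigl(H_\gamma(\Q)\backslash H_\gamma(\A)^1\bigr)\,|O_\gamma(F)|\le\sum_i\|\partial_iF\|_1.
\]

\smallskip
\noindent(O) \emph{The bound of Howe and Oh} (\cite[Thm.~1.1]{Oh}, for the strongly orthogonal system $\{2e_i\}$).
Let $g\ge2$. Let $\Pi$ be a unitary representation of $G(\Q_p)$ with no nonzero $G_1(\Q_p)$-invariant vector, and let $w$ be a smooth vector. If $t$ is diagonal and $a_i=|\mathrm{ord}_p\,(2e_i)(t)|$, then
\[
|\ang{\Pi(x)w,w}|\ll_w\prod_{i=1}^g(1+a_i)\,p^{-a_i/2}\qquad\text{for }x\in G(\Z_p)\,t\,G(\Z_p).
\]

\begin{lemma}\label{lemell}
Fix $H$ and a compact open $K\subset H(\A_f)$. Let $\Phi\ge0$ be a compactly supported, right $K$-invariant function on $H(\A_f)$. Then
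\[
\text{\rm(a)}\quad\sum_\gamma v(\gamma)^{-1}O_\gamma(\Phi)\ll\|\Phi\|_1,
\qquad
\text{\rm(b)}\quad\sum_\gamma v(\gamma)^{-1}\int_{C_\gamma(\A_f)}\Phi\ll\|\Phi\|_1.
\]
The sums run over $\R$-elliptic $\gamma\in H(\Q)$ with connected centralizer, up to rational conjugacy in {\rm(a)} and up to geometric conjugacy in {\rm(b)}.
\end{lemma}

\begin{proof}
For (a), apply (FL) to $f_\infty\Phi$ and use \eqref{eqEP}.

For (b), let $T\subseteq(H_\gamma)_\R$ be an elliptic maximal torus. The map of coinvariants
\[
X_*(T)_{\Gal(\C/\R)}\longrightarrow\pi_1(H_\gamma)_{\Gal(\bar\Q/\Q)}
\]
is surjective, and both groups have rank $\dim A_H$. It is therefore surjective on torsion. The torsion subgroup of the source is $H^1(\R,T)$, and that of the target is Kottwitz's obstruction group for $H_\gamma$. So any obstruction can be cancelled at the real place, and
\[
H^1(\Q,H_\gamma)\longrightarrow\bigoplus_{v<\infty}H^1(\Q_v,H_\gamma)
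\]
is surjective.

Given an $H(\A_f)$-orbit on $C_\gamma(\A_f)$, lift its invariant to a global class. The image of that class in $H^1(\Q,H)$ is trivial at all finite places, so it belongs to a fixed finite set. For each member of this set, let $H'$ be the corresponding twist of $H$, and identify $H'(\A_f)$ with $H(\A_f)$ by trivializing the torsor over $\A_f$. Our orbit is then the orbit of an $\R$-elliptic element of $H'(\Q)$, whose centralizer is an inner form of $H_\gamma$. Distinct orbits give distinct rational classes. So (b) follows from (a) for the finitely many groups $H'$.
\end{proof}

\subsection{The unstable terms}

\begin{lemma}\label{lemunstable}
The terms of \eqref{eqcount} with $\kappa\ne1$ contribute $O(q^{d(\nu)-\delta(\nu)/2})$.
\end{lemma}

\begin{proof}
\emph{Passage to an endoscopic group.}
Consider a pair $(X,\kappa)$ with $\kappa\ne1$. The sequence $1\to I\to I^+\to\Gm\to1$ has boundary maps $\Q_v^\times\to H^1(\Q_v,I)$. Composing them with $\kappa$ gives a character $\omega$ of $\A^\times/\Q^\times$. Since $I^+$ contains the scalars and the normalized Frobenius, $\omega^2=1$ and $\omega_v(q_1)=1$ for all $v$. By Hasse's norm theorem, the quadratic \'etale algebra $E$ attached to $\omega$ contains an element $t$ of norm $q_1$.

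Suppose $\omega$ is ramified at a prime $\ell\nmid Np$. Conjugation by an element of $G(\Z_\ell)$ whose multiplier is not in $\ker\omega_\ell$ preserves $f^p$ and changes the sign of $O^\kappa_\gamma(f^p)$, which thus vanishes. So only finitely many $E$ contribute, and we may fix $E$ and $t$.

For a group $G'$ with a multiplier character, let $G'_E$ be the fiber product of $\mult:G'\to\Gm$ and the norm $\Res_{E/\Q}\Gm\to\Gm$. Choose $\gamma_0\in G(\Q)$ geometrically conjugate to $\gamma$. The conjugacy class of $(\gamma_0,t)$ in $G_E$ is again $C_\gamma$. Since $\omega$ is trivial on norms, $\kappa$ lies in the group that Kottwitz attaches to $(\gamma_0,t)$ in \cite[\S4.6]{Kot86}. Our integrals are thus $\kappa$-orbital integrals, in the usual sense, of fixed extensions of $f^p$ and $\phi$ to $G_E$ and $J_E$.

By \cite[Lemma 9.7]{Kot86}, the pair $((\gamma_0,t),\kappa)$ comes from a $(G_E,H_E)$-regular rational element $(\gamma_H,t)$ of an elliptic endoscopic group $H_E$. Here
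\[
H=\mathrm G(\Sp_{2a}\times\SO_{2b}),\qquad a+b=g,\quad b\ge1,
\]
and the orthogonal factor is quasi-split with discriminant algebra $E$. There are finitely many such data, so we fix one. The element $\gamma_H$ is $\R$-elliptic, its centralizer is an inner form of $I^+$, and its geometric class determines $(X,\kappa)$.

\smallskip
\emph{The places away from $p$.}
Let $D=D^{G/H}(\gamma_H)\in\Q^\times$. All root values of $\gamma_H$ have complex absolute value $1$, so $|D|_\infty\ll1$. By (T) and the product formula, there is a fixed $\Phi^p\ge0$ in $C_c^\infty(H(\A_f^p))$ such that
\begin{equation}\label{eqaway}
|O^\kappa_\gamma(f^p)|\ll|D|_p^{1/2}\int_{C_{\gamma_H}(\A_f^p)}\Phi^p.
\end{equation}

\smallskip
\emph{The place $p$.}
The valuations of the eigenvalues of $\gamma_H$ define a fractional cocharacter of $H$ over $\Q_p$, which corresponds to $\nu$. Up to conjugacy there are finitely many possibilities, so we fix one. Let $M_H$ be its centralizer. Then $(M_H)_E$ is an endoscopic group of $J_E$, and $z$ is central in $M_H$. Apply (T) to the fixed function $\phi$ at the element $z^{-j}\gamma_H$. We obtain a fixed compact set $\Omega\subset M_H(\Q_p)$ such that
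\[
|O^\kappa_\pi(\phi_j)|\ll|D^{M/M_H}|_p^{-1/2}\int 1_{z^j\Omega},
\]
the integral being over the $\Q_p$-points of the geometric class of $\gamma_H$ in $M_H$.

Fix a compact open $K_p\subset H(\Q_p)$, and let $\Phi_j$ be the characteristic function of $K_pz^j\Omega K_p$. Distinct $M_H(\Q_p)$-orbits in the class just mentioned remain distinct in $H(\Q_p)$, because a conjugating element must centralize the cocharacter. Restricting each orbital integral on $H(\Q_p)$ to the open set $M_H(\Q_p)K_p$ gives
\begin{equation}\label{eqatp}
|O^\kappa_\pi(\phi_j)|\ll|D^{M/M_H}|_p^{-1/2}\int_{C_{\gamma_H}(\Q_p)}\Phi_j.
\end{equation}

\smallskip
\emph{The exponent.}
Put $d_H=\frac12\sum|\ang{\alpha,\nu}|$, summed over the roots of $H$. If $\ang{\alpha,\nu}\ne0$, then
\[
\bigl|(1-\alpha(\gamma_H))(1-\alpha(\gamma_H)^{-1})\bigr|_p=q^{|\ang{\alpha,\nu}|}.
\]
Hence $|D/D^{M/M_H}|_p=q^{d(\nu)-d_H}$. Also $\|\Phi_j\|_1\ll\vol(K_pz^jK_p)\ll q^{d_H}$. By \eqref{eqaway}, \eqref{eqatp} and Lemma \ref{lemell}(b), the total contribution is
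\[
\ll q^{(d(\nu)-d_H)/2}\,q^{d_H}=q^{d(\nu)-(d(\nu)-d_H)/2}.
\]

It remains to see that $d(\nu)-d_H\ge\delta(\nu)$. Fix an index $l$ belonging to the orthogonal factor. For each index $i$ of that factor, $2e_i$ is not a root of $H$, and it contributes $2|\nu_i|$ to $d(\nu)-d_H$. For each index $i$ of the symplectic factor, $e_i\pm e_l$ are not roots of $H$, and they contribute $|\nu_i+\nu_l|+|\nu_i-\nu_l|\ge2|\nu_i|$. The sum is at least $\delta(\nu)$.
\end{proof}

\subsection{The stable term}

\begin{lemma}\label{lemstable}
The terms of \eqref{eqcount} with $\kappa=1$ contribute $c\,q^{d(\nu)}+O(j^gq^{d(\nu)-\delta(\nu)/2})$.
\end{lemma}

\begin{proof}
\emph{A test function on $G(\Q_p)$.}
We use an explicit form of the ascent of \cite{Shin10,KS}. By (T), $\phi$ has a transfer $\psi$ to $M(\Q_p)$. Stable conjugacy preserves the valuations of the eigenvalues on each block of $M$. We may therefore take $\psi$ to be supported on a compact set $\Omega$ on which these valuations are those of $\varpi^{k_1}$.

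Let $R$ and $\bar R$ be the unipotent radicals of the two opposite parabolic subgroups defined by $\nu$, with $z$ contracting $R$. Let $K'\subset G(\Z_p)$ be a principal congruence subgroup, and use subscripts for its intersections with subgroups. Take $K'$ so small that $\psi=\sum_ib_i1_{K'_Mm_iK'_M}$, with distinct double cosets contained in $\Omega$. Define
\[
f_j=\sum_ib_i\,1_{K'z^jm_iK'}.
\]

For large $j$, each $m\in z^j\Omega$ strictly contracts $K'_R$, and $m^{-1}$ strictly contracts $K'_{\bar R}$. Then
\[
K'mK'=K'_R\,(K'_MmK'_M)\,K'_{\bar R},
\]
and every element of this set is $K'$-conjugate to an element of $K'_MmK'_M$; see \cite{Cas}. In particular $f_j|_M=\psi(z^{-j}\,\cdot\,)$.

Let $\gamma\in M(\Q_p)$ have the same block valuations as $z^j\Omega$. Any element that conjugates $\gamma$ into $z^j\Omega$ centralizes $\nu$, so lies in $M$. The orbital integral of $f_j$ at $\gamma$ is therefore supported on $M(\Q_p)K'$, and equals a fixed constant times that of $\psi(z^{-j}\,\cdot\,)$. The orbital integrals of $f_j$ vanish at classes containing no such $\gamma$. So, after rescaling $f_j$, its stable orbital integral equals that of $\phi_j$ at corresponding classes, and is zero at classes that do not come from $J$.

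For each character $\chi$ of $\Q_p^\times$, the displayed decomposition and $\mult(z)=1$ also give
\begin{equation}\label{eqchar}
\int f_j(x)\,\chi(\mult x)\,dx=c_\chi\,Q^{jd(\nu)},
\end{equation}
with $c_\chi$ independent of $j$.

\smallskip
\emph{Comparison with the trace formula.}
Suppose $\gamma_0\in G(\Q)$ is $\R$-elliptic and $SO_{\gamma_0}(f^pf_j)\ne0$. Its multiplier is positive, is a unit away from $p$, and has the valuation of $q_1$ at $p$; so it is $q_1$. The eigenvalues of $Q_1^j\gamma_0$ are then Weil $q$-numbers, and the real ones have even multiplicity. Moreover $Q_1^j\gamma_0$ is geometrically conjugate to an element of $\varpi^kU$, which is the Frobenius of an $\F_q$-form of $\X$. The existence of this $p$-divisible group shows that the multiplicity of each irreducible factor of the characteristic polynomial kills the Honda--Tate invariants above $p$. So this polynomial belongs to an abelian variety over $\F_q$, with polygon $\nu$. Conversely, each $X$ in \eqref{eqcount} gives an $\R$-elliptic $\gamma_0$. The terms with $\kappa=1$ thus add up to
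\begin{equation}\label{eqst}
c\sum_{\gamma_0}e(\bar G_{\gamma_0})\,v(\gamma_0)^{-1}\,SO_{\gamma_0}(f^pf_j),
\end{equation}
summed over the $\R$-elliptic stable classes of $G(\Q)$.

On the other hand, by \cite[\S9.6]{Kot86} and \cite{Kot88},
\[
T_{\rm ell}(f_\infty f^pf_j)=c\sum_{\gamma_0}\sum_\kappa O^\kappa_{\gamma_0}(f_\infty f^pf_j),
\]
where $\kappa$ now runs over Kottwitz's group for $\gamma_0\in G(\Q)$. We have $H^1(\R,G)=1$, and $H^1(\R,T)$ surjects onto $H^1(\R,G_{\gamma_0})$. So \eqref{eqEP} gives
\[
O^\kappa_{\gamma_0}(f_\infty)=e(\bar G_{\gamma_0})\,v(\gamma_0)^{-1}\sum_{x\in H^1(\R,T)}\kappa(x).
\]
Since $T$ is elliptic, the dual of $H^1(\R,T)$ is $\hat T^{\Gal(\C/\R)}/Z(\hat G)$. A nontrivial $\kappa$ is therefore nontrivial on $H^1(\R,T)$, and the last sum vanishes. For $\kappa=1$ the sum is $2^{g-1}$. Hence \eqref{eqst} equals $c\,T_{\rm ell}(f_\infty f^pf_j)$.

\smallskip
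\emph{Estimating Arthur's formula.}
Apply \eqref{eqArthur} to $f=f^pf_j$, whose level is independent of $j$. Let $\Phi_j$ now be the characteristic function of $G(\hat\Z)z^j\Omega G(\hat\Z)$ in $G(\A_f)$. Then $|f|\ll\Phi_j$ and $\|\Phi_j\|_1\ll q^{d(\nu)}$. On the support of $\Phi_j$, the numbers $a_i$ of (O) are $2\nu_i\log_pq+O(1)$. So, for a fixed representation and vector as in (O),
\begin{equation}\label{eqdecay}
\int\Phi_j(x)\,|\ang{\Pi(x_p)w,w}|\,dx\ll j^g\,q^{d(\nu)-\delta(\nu)/2}.
\end{equation}

Consider one of the finitely many $\Pi$ in \eqref{eqArthur}. If $\Pi_p$ has a $G_1(\Q_p)$-invariant vector, then $\Pi$ is a character of the multiplier, by strong approximation. By \eqref{eqchar}, it contributes $c\,q^{d(\nu)}$. Otherwise $\tr\Pi_p(f_j)$ is a sum of integrals of matrix coefficients over a basis of $\Pi_p^{K'}$, and \eqref{eqdecay} bounds it.

By Lemma \ref{lemell}(a), the terms attached to a proper Levi subgroup $L$ are $O(\|(\Phi_j)_L\|_1)$. This norm is the eigenvalue of $\Phi_j$ on the spherical vector of the representation of $G(\Q_p)$ unitarily induced from the trivial character of $L(\Q_p)$. That representation is unitary and has no $G_1(\Q_p)$-invariant vector, so \eqref{eqdecay} applies once more.
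\end{proof}

Lemmas \ref{lemcount}, \ref{lemunstable} and \ref{lemstable} prove Proposition \ref{propleaf}.

\section{The distribution of torsion subschemes}\label{secdist}

In this section, implied constants depend only on $g$, $p$, $N$ and the level of the truncation. They do not depend on $q$, $\eta$ or $\xi$.

\subsection{Uniformity over leaves}

\begin{lemma}\label{lemuniform}
Let $m\ge m_0$, and let $\xi\in\Xi_{g,m}(\F_q)$ have Newton polygon $\nu$. Then
\[
|\cN(\xi)-\mass(\xi)|\ll\mass(\xi)\,q^{-\delta(\nu)/2}.
\]
\end{lemma}

\begin{proof}
Let $Z_\xi=\Isom(\xi,\cX[p^m])$, a scheme of finite type over $\cA_g$. By (F2) it has dimension $d$, and
\[
\#Z_\xi(\F_q)=\#\Aut(\xi)(\F_q)\cdot\cN(\xi).
\]
We must show that $\#Z_\xi(\F_q)=q^d+O(q^{d-\delta(\nu)/2})$.

Every geometric class $\xi$ occurs on $\cA_g$. So over $\F$ the scheme $Z_\xi$ is a fiber of the single morphism
\[
\Isom\bigl(\mathrm{pr}_1^*\cX[p^m],\mathrm{pr}_2^*\cX[p^m]\bigr)\longrightarrow\cA_g\times\cA_g\xrightarrow{\ \mathrm{pr}_1\ }\cA_g.
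\]
By constructibility, the sum of its compactly supported Betti numbers is at most some $B=B(g,m,p,N)$. If $\nu$ is supersingular, Deligne's bound \cite{Del} gives $\#Z_\xi(\F_q)\le Bq^d$, which suffices.

Otherwise, lift $\xi$ to a pqp $p$-divisible group $\X/\F_q$, and let $U$ be the kernel of $\Aut(\X_\F)\to A(\xi)(\F)$. By Lemma \ref{lemsurj}, the cosets $\iota U$ are the geometric components of the fiber of $Z_\xi$ over $X$. The condition in the definition of $Y(q^k)$ says that the component is defined over $\F_{q^k}$. By Lang's theorem, Lemma \ref{lemmass}(b) and (F2), each such component has $q^{k(d-d(\nu))}$ rational points. Proposition \ref{propleaf} now gives
\begin{equation}\label{eqZ}
\#Z_\xi(\F_{q^k})-q^{kd}=O_{\X,\eta}\bigl(k^gq^{k(d-\delta(\nu)/2)}\bigr)\qquad(k\ge1).
\end{equation}

By the Grothendieck--Lefschetz formula, the left side is $\sum_in_i\beta_i^k$, with distinct $\beta_i$ and nonzero integers $n_i$ satisfying $\sum|n_i|\le B+1$. Its generating series has a pole at each $\beta_i^{-1}$. So \eqref{eqZ} forces $|\beta_i|\le q^{d-\delta(\nu)/2}$ for all $i$. Taking $k=1$ proves the lemma, with constant $B+1$.
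\end{proof}

\subsection{Distribution of forms}

\begin{theorem}\label{thmain}
For every power $q$ of $p$ and every $\xi\in\Xi_{g,n}(\F_q)$,
\[
\#\{X\in\cA_g(\F_q):X[p^n]\cong\xi\}=\frac{q^d}{\#\Aut(\xi)(\F_q)}\Bigl(1+O\bigl(q^{-\delta(\xi)/2}\bigr)\Bigr).
\]
\end{theorem}

\begin{proof}
Let $m=\max(n,m_0)$, and let $\xi'$ run over the classes in $\Xi_{g,m}(\F_q)$ with $\xi'[p^n]\cong\xi$. Then $\cN(\xi)=\sum\cN(\xi')$. By Lemma \ref{lemmass}(a), also $\mass(\xi)=\sum\mass(\xi')$. Lemma \ref{lemuniform} gives
\[
|\cN(\xi)-\mass(\xi)|\ll\sum_{\xi'}\mass(\xi')\,q^{-\delta(\xi')/2}
=\int_{\{y\,:\,\xi_n(y)\cong\xi\}}q^{-\delta(\nu(y))/2}\,dy.
\]
Now apply Lemma \ref{lemdelta}(c).
\end{proof}

\begin{corollary}\label{corforms}
Let $\xi\in\Xi_{g,n}(\F_q)$, and suppose $\cA_{g,\xi}$ is not contained in the supersingular locus. Then $\cA_{g,\xi}$ is geometrically irreducible, and whenever it has an $\F_q$-point,
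\[
\frac{\cN(\xi)}{\#\cA_{g,\xi}(\F_q)}=\frac1{\#A(\xi)(\F_q)}+O\bigl(q^{-\delta(\xi)/2}\bigr).
\]
In particular, if Frobenius acts trivially on $A(\xi)$, then \eqref{eqintro2} holds for every $\alpha\in A(\xi)$.
\end{corollary}

\begin{proof}
Sum Theorem \ref{thmain} over the forms of $\xi$. By Lemma \ref{lemmass}(c),
\[
\#\cA_{g,\xi}(\F_q)=q^{\dim\cA_{g,\xi}}\bigl(1+O(q^{-\delta(\xi)/2})\bigr),
\]
and likewise over every finite extension. We have $\delta(\xi)\ge1$ and the stratum is equidimensional, so the Lang--Weil estimate shows that it is geometrically irreducible. Dividing, and using Lemma \ref{lemmass}(b), gives the formula for large $q$. For bounded $q$ it is trivial. Finally, if Frobenius acts trivially on $A(\xi)$, then $A(\xi^\alpha)(\F_q)$ is the centralizer of $\alpha$.
\end{proof}

\begin{theorem}\label{thtv}
We have
\[
\sum_{\xi\in\Xi_{g,n}(\F_q)}|\cN(\xi)-\mass(\xi)|=O(q^{d-g/2}).
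\]
Consequently, for $X$ uniformly distributed in $\cA_g(\F_q)$, the law of $X[p^n]$ is within $O(q^{-g/2})$ in total variation of the law given by the model of \cite{CEZ}.
\end{theorem}

\begin{proof}
By Lemma \ref{lemmass}(a), the total mass of the classes of $p$-rank $f$ may be computed at level one. There are then finitely many geometric classes, and each contributes $q^{\dim\cA_{g,\xi}}$. The locus of $p$-rank $f$ has codimension $g-f$ \cite{Kob}, so this total mass is $O(q^{d-g+f})$. By Theorem \ref{thmain} and Lemma \ref{lemdelta}(a), the sum in question is
\[
\ll\sum_{f=0}^gq^{d-g+f}\,q^{-f/2}\ll q^{d-g/2}.
\]
In particular $\#\cA_g(\F_q)=\prod_{i=1}^g(q^i+1)+O(q^{d-g/2})$. Normalizing both measures gives the last assertion.
\end{proof}

Since $\eta$ is arbitrary, these results describe the joint distribution of $X[N]$ and $X[p^n]$. Indeed, $\cN(\xi)/\#\Aut(\eta)(\F_q)$ counts the $X$ with $X[Np^n]\cong\eta\times\xi$, each weighted by $1/\#\Aut(X)$. The numbers $1/\#\Aut(\eta)(\F_q)$ add up to $1$. Summing over $\eta$, we see that Theorems \ref{thmain} and \ref{thtv} also hold for the weighted count with no level structure.

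\section{Examples and complements}\label{secexamples}

\subsection{The ordinary locus}

Let $\xi$ be the ordinary $\BT_n$ over $\F_p$, so that $\delta(\xi)=g$ and $A(\xi)=\GL_g(\Z/p^n)$. Take the standard level type $\eta$.

\begin{theorem}\label{thsharp}
For every $g\ge1$ and every $p$, there are $N$ and $n$ for which neither the error in \eqref{eqintro2} for the ordinary $\xi$, maximized over $\alpha$, nor the total variation distance in Theorem \ref{thtv} is $o(q^{-g/2})$ as $q\to\infty$.
\end{theorem}

\begin{proof}
We construct a Frobenius eigenvalue of weight $g$ on the Igusa cover, and show that it cannot cancel. Fix an isomorphism $\bar\Q_\ell\cong\C$.

Let $\cS_g/\Z_{(p)}$ parametrize principally polarized $X$ with standard level-$N$ structure and an embedding $\mu_{p^n}^g\hookrightarrow X[p^n]$ with isotropic image. It is \'etale over the Siegel moduli scheme, hence smooth. Its special fiber $S_g$ is the Igusa cover of the ordinary locus, with group $A(\xi)$. Its complex points form the quotient of the Siegel upper half-space by the group generated by $\Gamma(Np^n)$ and the translations divisible by $N$. Smoothness gives specialization maps
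\[
H^i(\cS_{g,\bar\Q},\bar\Q_\ell)\longrightarrow H^i(S_{g,\F},\bar\Q_\ell).
\]
They are equivariant for the decomposition group at $p$, and compatible with the product morphism $\cS_1^g\to\cS_g$.

\smallskip
\emph{A class on the Igusa curve.}
Choose an imaginary quadratic field, with ring of integers $\mathcal O$ and units $\pm1$, in which $p=\mathfrak p\bar{\mathfrak p}$ splits. Choose an odd primitive character $\epsilon$ modulo $\mathfrak p^2\mathfrak m$, with $\mathfrak m$ prime to $p$. Put
\[
\theta(t)=\sum_{x\in\mathcal O}\epsilon(x)\,x\,e^{2\pi i|x|^2t}.
\]
This is a nonzero multiple of the sum of the weight two newforms attached to the Hecke characters with $(x)\mapsto\epsilon(x)x$. Fix one of these newforms $h$. Take $n\ge2$ and $N$ divisible enough that its two-dimensional Galois representation $V_h$ lies in $H^1(\cS_{1,\bar\Q})$.

The level of $h$ and the conductor of its nebentypus both have $p$-part $p^2$. By the good reduction theorem for modular curves \cite[Ch.~14]{KM}, \cite[Ch.~3]{MW}, the image of $V_h$ in $H^1(S_{1,\F})$ is a line $\Lambda$. (This is classical for $n=2$, and pullback to a higher Igusa curve is injective.) The group $(\Z/p^n)^\times$ acts nontrivially on $\Lambda$, through the nebentypus. The representation $V_h$ is induced from a Hecke character of infinity type $(1,0)$, and $p$ splits. So the Frobenius eigenvalue $\beta$ on $\Lambda$ has weight one, and $\mathrm{ord}(\beta)=\mathrm{ord}(p)$ at some place above $p$.

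\smallskip
\emph{A class in degree $g$.}
On the Siegel upper half-space, consider
\[
\vartheta=\sum_{x\in\mathcal O^g}\epsilon(x_1)\cdots\epsilon(x_g)\,e^{2\pi i\,{}^t\bar xZx}\ \bigwedge_{a=1}^g\Bigl(\sum_{b=1}^gx_b\,dZ_{ab}\Bigr).
\]
Differential forms of this kind go back to \cite{And,Wei}. This is a theta series of a binary quadratic form, whose coefficient is holomorphic in $x$ and hence pluriharmonic. Its weight $\mathrm{Sym}^g\otimes\det$ is the one for which the wedge product is invariant. By the theta transformation formula \cite{Fre}, $\vartheta$ is invariant under a principal congruence subgroup. It is visibly invariant under integral translations. After enlarging $N$ and $n$, it is therefore a form on $\cS_g(\C)$. It is closed, since $d({}^t\bar xZx)$ is a linear combination of the factors of the wedge product. Its restriction to diagonal matrices is $\bigwedge_a\theta(t_a)\,dt_a$.

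The image of $H^g(\cS_g(\C))\to H^1(\cS_1(\C))^{\otimes g}$ thus contains $w^{\otimes g}$, where $w=[\theta\,dt]$. It also contains $(F_\infty w)^{\otimes g}$, where $F_\infty$ is induced by complex conjugation on the points. A suitable prime-to-$Np$ Hecke operator projects $w$ and $F_\infty w$ to nonzero elements of $V_h$, of Hodge types $(1,0)$ and $(0,1)$. These span $V_h$, so one of them specializes to a generator of $\Lambda$.

It follows that $\Lambda^{\otimes g}$ is a subquotient of $H^g(S_{g,\F})$, compatibly with Frobenius and the diagonal torus of $A(\xi)$. So $\beta^g$ is a Frobenius eigenvalue on the part of $H^g(S_{g,\F})$ belonging to some nontrivial irreducible representation $\rho$ of $A(\xi)$.

\smallskip
\emph{No cancellation.}
Suppose $\beta^g$ is an eigenvalue on $H^i(S_{g,\F})$. Since $S_g$ is smooth, this group has weights $\ge i$ \cite{Del}, so $i\le g$. By duality, $p^d/\beta^g$ is an eigenvalue on $H^{2d-i}_c$. Deligne's integrality theorem \cite[Exp.~XXI, \S5]{SGA} makes it divisible by $p^{d-i}$. Since $\mathrm{ord}(\beta^g)=g\,\mathrm{ord}(p)$, we get $i\ge g$. Thus $\beta^g$ occurs only in degree $g$.

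Replace $\rho$ by its dual if necessary. For $q=p^k$, the sum
\[
\Sigma(q)=\sum_{X\in\cA_{g,\xi}(\F_q)}\tr\rho(\mathrm{Frob}_X)
\]
is then a linear combination of $k$-th powers, in which $(p^d/\beta^g)^k$ has nonzero coefficient. Hence $\Sigma(q)$ is not $o(q^{d-g/2})$. But $\tr\rho$ has mean zero for the predicted frequencies $1/\#Z_{A(\xi)}(\alpha)$. If either error in the theorem were $o(q^{-g/2})$, then $\Sigma(q)$ would be $o(q^{d-g/2})$, a contradiction.
\end{proof}

\subsection{Threefolds of \texorpdfstring{$p$}{p}-rank zero}\label{secthreefolds}

The subgroup $A_*(\xi)$ of \cite{Ach} consists of the components of $\Aut(\xi)$ reached by automorphisms of a generic lift. It can be smaller than $A(\xi)$.

Let $g=3$, and let $\xi$ be the $\BT_1$ with $p$-rank $0$ and $a$-number $1$. Its Dieudonn\'e module has a basis $x_i$, $i\in\Z/6$, in which $x_i$ is paired with $x_{i+3}$, and
\[
Fx_i=x_{i+1}\quad(i=0,1,2),\qquad Vx_{i+1}=x_i\quad(i=3,4,5).
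\]
If $a^{p^3+1}=1$, then $x_i\mapsto a^{p^i}x_i$ is an automorphism. Since $\Aut(\xi)^0$ is unipotent, $p^3+1$ divides $\#A(\xi)$.

The generic lift has slopes $\frac13$ and $\frac23$. Its automorphism group is a compact subgroup of the units of a division algebra of degree $3$ over $\Q_p$. So the prime-to-$p$ part of $\#A_*(\xi)$ divides $p^3-1$, and $A_*(\xi)\ne A(\xi)$.

By Corollary \ref{corforms}, the split form has limiting frequency $1/\#A(\xi)$ on every dense open subset of $\cA_{3,\xi}$. The value $1/\#A_*(\xi)$ given by \cite[Thm.~4.5]{Ach} therefore needs correction here. The reason is that, on a single leaf, Frobenius ranges over a coset of the liftable automorphisms, and this coset varies with the leaf. The formula announced in \cite[(1.1)]{Ach}, which involves $A(\xi)$, is confirmed by \eqref{eqintro2}.

\subsection{Supersingular strata}

If $\cA_{g,\xi}$ lies in the supersingular locus, then $\delta(\xi)=0$ and Theorem \ref{thmain} is only an upper bound. Its main term is not an asymptotic in general.

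Indeed, there is an even integer $e=e(g)$ such that $\pi_X^e=q^{e/2}$ for every supersingular $X/\F_q$ of dimension $g$. For the standard $\eta$, Frobenius fixes a point of order $N$. So $\cN(\xi)=0$ unless $q^{e/2}\equiv1\pmod N$. If $\xi$ is defined over $\F_{q_0}$ and $N\nmid q_0^{e/2}-1$, then $\cN(\xi)=0$ over infinitely many extensions of $\F_{q_0}$.

\subsection{Remaining questions}

We have not shown that $\delta(\xi)/2$ is the best exponent when $0<\delta(\xi)<g$. Nor have we shown that $g/2$ is the best exponent when there is no level structure.

Our constants are not explicit in $g$. The results thus say nothing about the regime of \cite{CEZ}, in which $q$ is fixed and $g$ grows. The work of Lipnowski and Tsimerman \cite{LT} indicates that $\cA_g(\F_q)$ behaves quite differently there.

\end{document}
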